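\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\def\R{\mathbb{R}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\ep{\varepsilon}
\def\LL{\mathcal{L}}
\def\bn{\mathbf{n}}
\def\ba{\mathbf{a}}
\def\se{\mathsf{e}}
\def\sh{\mathsf{h}}
\def\sj{\mathsf{j}}
\def\jx{\langle x\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Critical zeros of $\GL_2$ $L$-functions in short intervals]{Critical zeros of $\GL_2$ $L$-functions in short intervals, without the Ramanujan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every holomorphic or Maa\ss\ newform $f$, we prove that more than $8.96\%$ of the zeros of $L(s,f)$ lie on the critical line. Andersen and Thorner obtained this proportion under the generalized Ramanujan conjecture, and $6.96\%$ without it. More generally, for $\frac23<\eta\le1$ we obtain the proportion $0.0896(3\eta-2)$ between the heights $T$ and $T+T^\eta$.
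\end{abstract}

\maketitle

\section{Introduction}

Selberg \cite{Selberg} showed that a positive proportion of the zeros of $\zeta(s)$ lie on the critical line. Levinson \cite{Levinson} reached $\frac13$, Conrey \cite{Conrey} reached $\frac25$, and a recent pair correlation argument \cite{AF} gives more than $\frac23$. Positive proportions are also known in short intervals; see Karatsuba \cite{Karatsuba} and Steuding \cite{Steuding}.

Much less is known in degree two, where the range of available pair correlation is halved and the bound of \cite{AF} becomes trivial. Let $f$ be a cuspidal newform, and let $\kappa_f$ be the lower limit of the proportion of zeros of $L(s,f)$ that lie on the critical line. Hafner \cite{Hafner1,Hafner2} proved that $\kappa_f>0$ in level one. For holomorphic forms of squarefree level, Bernard \cite{Bernard} obtained $\kappa_f>0.0297$, and Conrey, Farmer, Kwan, Lin, and Turnage-Butterbaugh \cite{CFKLT} extracted $0.0632$ from the same arithmetic input. The best published bounds are those of Andersen and Thorner \cite{AT}: for holomorphic and Maa\ss\ newforms with trivial nebentypus, $\kappa_f>0.0696$, and $\kappa_f>0.0896$ under the generalized Ramanujan conjecture.

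We remove the hypothesis from the second bound, and we localize it to short intervals. Let $N_f(T,H)$ count the nontrivial zeros of $L(s,f)$ with ordinate in $(T,T+H]$, with multiplicity. Let $N_f^0(T,H)$ count the distinct zeros among them that lie on the critical line and have odd order.

\begin{theorem}\label{thm:main}
Let $f$ be a holomorphic or Hecke--Maa\ss\ newform of any level and nebentypus. For every $\frac23<\eta\le1$ we have, unconditionally,
\[
\liminf_{T\to\infty}\frac{N_f^0(T,T^\eta)}{N_f(T,T^\eta)}>0.0896\,(3\eta-2).
\]
In particular, $\kappa_f>0.0896$.
\end{theorem}

We use Levinson's method with a mollifier of length $T^\nu$ for any $\nu<(3\eta-2)/4$. The result of \cite{AT} concerns $\eta=1$ and allows $\nu<\frac{25}{128}$, the loss from $\frac14$ being caused by possible exceptional eigenvalues. As in \cite{AT}, we follow Blomer and Harcos \cite{BH1,BH2} in viewing a shifted convolution sum as a Fourier coefficient of a product $\Psi$ of two cusp forms. There are two further ingredients.

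The first removes the loss from the exceptional spectrum. For the fourth moment of $\zeta(s)$, the length $T^{1/4}$ was reached by Watt \cite{Watt} and by Bettin, Bui, Li, and Radziwi\l\l\ \cite{BBLR}, whose arguments open the divisor function. For cusp forms, a theorem of Deshouillers and Iwaniec \cite{DI} recovers only part of the loss. We recover the rest by showing that $\Psi$ has little mass on exceptional forms (Lemma~\ref{lem:key}). A matrix coefficient of $\Psi$ is the integral of four cusp forms, and pairing these differently brings in Hecke operators, for which the Ramanujan bound holds on average. Such regrouping appears in the work of Reznikov \cite{Reznikov} and of Michel and Venkatesh \cite{MV}.

The second is a family of test vectors, together with an energy inequality (Lemma~\ref{lem:local}), which controls the dependence on the length of the interval. It yields the exponent $\frac23$, known for the unmollified second moment from the work of Good \cite{Good} and Jutila \cite{Jutila}.

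We do not pass either of the two natural barriers. A sharp second moment bound for some $\eta<\frac23$ would improve on the Weyl exponent for $L(s,f)$, and $\nu=\frac14$ is also the limit in \cite{Watt,BBLR}. Thus at $\eta=1$ our constant equals the conditional one of \cite{AT}.

\section{A mollified second moment in short intervals}

Let $f$ have level $N$ and nebentypus $\chi$, and write
\[
L(s,f)=\sum_{n\ge1}\frac{\lambda_f(n)}{n^s}=\prod_p\big(1-\lambda_f(p)p^{-s}+\chi(p)p^{-2s}\big)^{-1},\qquad \frac1{L(s,f)}=\sum_{n\ge1}\frac{\mu_f(n)}{n^s}.
\]
With $\gamma(s)=(\sqrt N/\pi)^s\Gamma(\frac{s+\kappa_1}2)\Gamma(\frac{s+\kappa_2}2)$ for suitable $\kappa_1,\kappa_2$, the entire function $\Lambda(s,f)=\gamma(s)L(s,f)$ satisfies $\Lambda(s,f)=\epsilon_f\Lambda(1-s,\bar f)$, where $|\epsilon_f|=1$. Implied constants may depend on $f$, on $\ep$, and on all fixed parameters and functions. The value of $\ep>0$ may change from line to line. A quantity is \emph{negligible} if it is $O_j(T^{-j})$ for every $j$.

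We use three standard facts about the coefficients. First, $\lambda_f(n),\mu_f(n)\ll n^{\theta+\ep}$ with $\theta=\frac7{64}$ \cite{KS}; this value does not affect our results. Second, the Rankin--Selberg series $\mathcal R(s)=\sum|\lambda_f(n)|^2n^{-s}$ is holomorphic of polynomial growth in $\re s\ge\frac34$, apart from a simple pole at $s=1$. Third, Rankin--Selberg theory for the adjoint square \cite{GJ} gives $\sum_{p\le x}|\lambda_f(p)|^4/p\ll\log\log x$ for large $x$, so that
\begin{equation}\label{eq:fourth}
\sum_{n\le x}\frac{|\mu_f(n)|^4}{n}\ll x^\ep.
\end{equation}

Fix $R,\nu>0$ and put
\[
H=T^\eta,\qquad D=T^\nu,\qquad \LL=2\log T,\qquad \sigma_0=\tfrac12-R/\LL.
\]
Let $P:\R\to\R$ be smooth, with $P(x)=0$ for $x\le0$ and $P(1)=1$, and let $Q\in\R[x]$. Define
\begin{equation}\label{eq:mollifier}
x_n=\mu_f(n)P\Big(1-\frac{\log n}{\log D}\Big),\quad \psi(s)=\sum_{n\le D}\frac{x_n}{n^{s+\frac12-\sigma_0}},\quad V(s)=Q\Big(-\frac1\LL\frac d{ds}\Big)L(s,f).
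\end{equation}
With $v(y)=e^{Ry}Q(y)$, set
\begin{equation}\label{eq:c}
c(P,Q,R,\xi)=Q(0)^2+\frac1\xi\int_0^1\!\!\int_0^1\big(v(y)P'(x)+\xi v'(y)P(x)\big)^2dx\,dy.
\end{equation}

\begin{theorem}\label{thm:nu}
If $\frac23<\eta\le1$ and $0<\nu<(3\eta-2)/4$, then
\[
\lim_{T\to\infty}\frac1H\int_T^{T+H}|V(\sigma_0+it)\psi(\sigma_0+it)|^2dt=c(P,Q,R,\nu/2).
\]
\end{theorem}

The passage from this moment to zeros is due to Levinson and Conrey. We recall it in order to cover short intervals and nontrivial nebentypus.

\begin{lemma}\label{lem:levinson}
Let $\eta,\nu$ be as in Theorem~\ref{thm:nu}. If $Q(y)+Q(1-y)=1$ and $Q(0)\ne0$, then
\[
\liminf_{T\to\infty}\frac{N_f^0(T,H)}{N_f(T,H)}\ge1-\frac1R\log\frac{c(P,Q,R,\nu/2)}{Q(0)^2}.
\]
\end{lemma}

\begin{proof}
Define $\widetilde V$ by $\gamma(s)\widetilde V(s)=Q(\frac12-\LL^{-1}\frac d{ds})\Lambda(s,f)$. On the critical line $\epsilon_f^{-1/2}\Lambda$ is real and its odd derivatives are purely imaginary. Hence $\epsilon_f^{-1/2}\Lambda=2\re(\epsilon_f^{-1/2}\gamma\widetilde V)$ there. For bounded $\re s$ and $\im s\asymp T$ we have $\gamma'/\gamma=\LL/2+O(1)$, so
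\[
\widetilde V=V+O\Big(\LL^{-1}\sum_{j\le\deg Q}\LL^{-j}|L^{(j)}|\Big).
\]
Applying Theorem~\ref{thm:nu} to monomials, we see that it remains true with $\widetilde V$ in place of $V$. On $\re s=3$ we have $\widetilde V=Q(0)L+O(1/\LL)$ and $\widetilde V\psi=Q(0)+O(1/\LL)$. After moving $T$ and $T+H$ slightly to avoid zeros, Jensen's formula shows that the arguments of $\widetilde V$ and $\widetilde V\psi$ vary by $O(\LL)$ along $\sigma_0\le\re s\le3$ at these two heights.

Between these heights, let $\widetilde V$ have zeros $\frac12+it_1,\dots,\frac12+it_m$ on the line, and $m'$ zeros with $\frac12<\re s<3$, counted with multiplicity. By the argument principle, the argument of $(\gamma\widetilde V)(\frac12+it)/\prod_j(t-t_j)$ increases by $\frac12H\LL-2\pi m'-\pi m+O(H)$ on $[T,T+H]$. Restoring the product destroys at most $m$ sign changes of the real part, so
\[
N_f^0(T,H)\ge\frac{H\LL}{2\pi}-2(m+m')+O(H).
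\]
Littlewood's lemma and the concavity of the logarithm give
\[
\frac{2\pi R}{\LL}(m+m')\le\int_T^{T+H}\log\Big|\frac{\widetilde V\psi(\sigma_0+it)}{Q(0)}\Big|dt+o(H)\le\frac H2\log\frac{c(P,Q,R,\nu/2)}{Q(0)^2}+o(H).
\]
Since $N_f(T,H)=H\LL/2\pi+O(H)$, the lemma follows.
\end{proof}

\section{Reduction to shifted convolution sums}

We call a smooth function $w$ \emph{admissible} if it is supported in $[T/2,3T]$ and $\int|w^{(j)}|\ll_jH^{1-j}$ for all $j\ge0$. From now on $\alpha,\beta\ll1/\LL$ and $|\alpha+\beta|\gg1/\LL$. Following Young \cite{Young}, we study
\[
I(\alpha,\beta)=\int_\R w(t)L(\tfrac12+\alpha+it,f)L(\tfrac12+\beta-it,\bar f)|\psi(\sigma_0+it)|^2dt.
\]

\begin{theorem}\label{thm:I}
Let $\eta,\nu$ be as in Theorem~\ref{thm:nu} and let $w$ be admissible. Then $I(\alpha,\beta)=c(\alpha,\beta)\int w+O(H\LL^{-1/2})$, where
\[
c(\alpha,\beta)=1+\frac2\nu\int_0^1\!\!\int_0^1e^{-(\alpha+\beta)\LL y}\big(P'(x)-\alpha P(x)\log D\big)\big(P'(x)-\beta P(x)\log D\big)dx\,dy.
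\]
\end{theorem}

\begin{proof}[Theorem \ref{thm:I} implies Theorem \ref{thm:nu}]
Apply $Q(-\LL^{-1}\partial_\alpha)Q(-\LL^{-1}\partial_\beta)$ at $\alpha=\beta=-R/\LL$, using Cauchy's formula on circles of radius $R/2\LL$. The first operator sends $e^{-\alpha\LL y}$ to $v(y)$ and $-\alpha\LL e^{-\alpha\LL y}$ to $v'(y)$, so $c(\alpha,\beta)$ becomes $c(P,Q,R,\nu/2)$. Now take $w(t)=w_0((t-T)/H)$, with $w_0$ approximating the indicator function of $[0,1]$ from above and from below.
\end{proof}

The next lemma is the usual approximate functional equation; see \cite[Theorem 5.3]{IK} and \cite{Young}.

\begin{lemma}\label{lem:afe}
Let $G(s)=e^{s^2}(1-4s^2/(\alpha+\beta)^2)$, and put
\begin{gather*}
g_{\alpha,\beta}(s,t)=\frac{\gamma(\frac12+\alpha+it+s)\gamma(\frac12+\beta-it+s)}{\gamma(\frac12+\alpha+it)\gamma(\frac12+\beta-it)},\quad
X_{\alpha,\beta}(t)=\frac{\gamma(\frac12-\alpha-it)\gamma(\frac12-\beta+it)}{\gamma(\frac12+\alpha+it)\gamma(\frac12+\beta-it)},\\
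\mathcal A_{\alpha,\beta}(t)=\sum_{m,n\ge1}\frac{\lambda_f(m)\overline{\lambda_f(n)}}{m^{\frac12+\alpha}n^{\frac12+\beta}}\Big(\frac nm\Big)^{it}\frac1{2\pi i}\int_{(1)}\frac{G(s)g_{\alpha,\beta}(s,t)}{(mn)^s}\frac{ds}s.
\end{gather*}
Then $L(\frac12+\alpha+it,f)L(\frac12+\beta-it,\bar f)=\mathcal A_{\alpha,\beta}(t)+X_{\alpha,\beta}(t)\mathcal A_{-\beta,-\alpha}(t)$.
\end{lemma}

For $t\asymp T$ and fixed $\re s\ge-\frac1{10}$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\partial_t^jg_{\alpha,\beta}(s,t)\ll_jT^{2\re s-j}e^{(\im s)^2/2},\quad X_{\alpha,\beta}^{(j)}(t)\ll_jT^{-j},\quad X_{\alpha,\beta}(t)=e^{-(\alpha+\beta)\LL}+O(\LL^{-1}).
\end{equation}
In particular $wX_{\alpha,\beta}$ is admissible. Expanding the square as a sum over $a,b\le D$, we write
\[
\int_\R w(t)\mathcal A_{\alpha,\beta}(t)\Big|\sum_{a\le D}\frac{x_a}{a^{\frac12+it}}\Big|^2dt=\mathcal D(\alpha,\beta;w)+\mathcal O(\alpha,\beta;w),
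\]
where $\mathcal D$ collects the terms with $am=bn$ and $\mathcal O$ collects the others.

\begin{proposition}\label{prop:diag}
If $\nu\le\frac14$ and $w$ is admissible, then $\mathcal D(\alpha,\beta;w)=\Delta(\alpha,\beta)\int w+O(H\LL^{-1/2})$, where
\[
\Delta(\alpha,\beta)=\frac1{(\alpha+\beta)\log D}\int_0^1\big(P'(x)+\alpha P(x)\log D\big)\big(P'(x)+\beta P(x)\log D\big)dx.
\]
\end{proposition}

\begin{proof}
Put $a'=a/(a,b)$ and $b'=b/(a,b)$, so that $m=b'k$ and $n=a'k$. The reciprocals of the Euler factors $\mathcal R_p(z)$ are holomorphic and uniformly bounded for $\re z\ge\frac34$. Hence
\[
\sum_{k\ge1}\lambda_f(b'k)\overline{\lambda_f(a'k)}k^{-z}=\mathcal R(z)E_{a',b'}(z),
\]
where $E_{a',b'}(z)$ is a product over $p\mid a'b'$ which is holomorphic and $O((a'b')^{\theta+\ep})$ in that region. The diagonal sum inside the $s$-integral is therefore $\Sigma(\alpha+s,\beta+s)$, where
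\[
\Sigma(\alpha,\beta)=\mathcal R(1+\alpha+\beta)\sum_{a,b\le D}\frac{x_a\overline{x_b}}{\sqrt{ab}}\,\frac{E_{a',b'}(1+\alpha+\beta)}{(b')^{\frac12+\alpha}(a')^{\frac12+\beta}}.
\]
Move the contour to $\re s=-\frac1{10}$. The pole of $\mathcal R$ is cancelled by a zero of $G$, and the new integral is $\ll T^{-1/5+\ep}D^{4\theta+1/5}\ll T^{-1/30}$. It remains to show that the residue $\Sigma(\alpha,\beta)$ at $s=0$ equals $\Delta(\alpha,\beta)+O(\LL^{-1/2})$.

We treat the weights by Fourier inversion, as in \cite{Polymath}. Fix a large constant $C$. There is a Schwartz function $\phi$ with $P(1-x)=\int\phi(\tau)e^{-(C+i\tau)x}d\tau$ for $x\ge0$. This replaces $x_a\overline{x_b}$ by $\mu_f(a)\overline{\mu_f(b)}a^{-u}b^{-u'}$, where $u=(C+i\tau)/\log D$ and $u'=(C+i\tau')/\log D$. The sum over all $a,b$ becomes the Euler product $\prod_pZ_p/\mathcal R_p(1+\alpha+\beta)$, with
\[
Z_p=\sum_{i+j=k+l}\frac{\mu_f(p^i)\lambda_f(p^j)\overline{\mu_f(p^k)\lambda_f(p^l)}}{p^{i(\frac12+u)+j(\frac12+\alpha)+k(\frac12+u')+l(\frac12+\beta)}}.
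\]
With absolute values, the sum over $a,b$ has Euler factors $1+O(|\lambda_f(p)|^2p^{-1-1/\log D}+p^{-3/2})$, so it is $O(\LL^{O(1)})$. We may thus assume that $|\tau|,|\tau'|\le\LL^{1/2}$. For $(\alpha,\beta,u,u')$ near the origin,
\[
Z_p=1+\frac{|\lambda_f(p)|^2}p(p^{-\alpha}-p^{-u})(p^{-\beta}-p^{-u'})+O(p^{-3/2}),
\]
and $Z_p=1$ at the origin because $\mu_f$ is the Dirichlet inverse of $\lambda_f$. Consequently
\begin{align*}
\mathcal R(1+\alpha+\beta)\prod_p\frac{Z_p}{\mathcal R_p(1+\alpha+\beta)}
&=\frac{\mathcal R(1+\alpha+\beta)\mathcal R(1+u+u')}{\mathcal R(1+\alpha+u')\mathcal R(1+\beta+u)}\big(1+O(\LL^{-1/2})\big)\\
&=\frac{(\alpha+u')(\beta+u)}{(\alpha+\beta)(u+u')}\big(1+O(\LL^{-1/2})\big).
\end{align*}
Write $(u+u')^{-1}=\log D\int_0^\infty D^{-(u+u')x}dx$ and integrate against $\phi(\tau)\phi(\tau')$ over $\R^2$. The result is $\Delta(\alpha,\beta)+O(\LL^{-1/2})$.
\end{proof}

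Our estimate for the off-diagonal terms holds for general coefficients. For $H=T$ it has the same strength as the error term in \cite{BBLR}.

\begin{proposition}\label{prop:off}
Let $T^{2/3}\le H\le T$ and $D\le T^{1/2}$, and let $w$ be admissible. For any complex numbers $x_n$ with $\sum_{n\le D}|x_n|^4/n\ll T^\ep$, we have
\[
\mathcal O(\alpha,\beta;w)\ll T^\ep\big(D^2TH^{-1/2}+DHT^{-1/4}\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:I}]
By \eqref{eq:fourth}, Proposition~\ref{prop:off} applies to \eqref{eq:mollifier}. Its bound is $O(HT^{-\ep})$ when $\nu<(3\eta-2)/4$. By Lemma~\ref{lem:afe}, \eqref{eq:stirling}, and Proposition~\ref{prop:diag}, the coefficient of $\int w$ is $\Delta(\alpha,\beta)+e^{-(\alpha+\beta)\LL}\Delta(-\beta,-\alpha)$. This equals $c(\alpha,\beta)$, since $\Delta(\alpha,\beta)+\Delta(-\beta,-\alpha)=2\int_0^1PP'=1$.
\end{proof}

\section{Preliminaries for the proof of Proposition \ref{prop:off}}

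Put $K=T/H\le T^{1/3}$. We first express the $t$-integral through additive characters. Fix smooth functions $\omega_0$ and $\omega_1$, supported in $[-\frac12,\frac12]$ and $[\frac1{100},5]$ and equal to $1$ on $[-\frac14,\frac14]$ and $[\frac1{80},4]$, respectively. For admissible $w$, let
\begin{equation}\label{eq:Omega}
\Omega(x)=\omega_0\Big(\frac xT\Big)\int_\R w(t)e^{it\Phi(x)}dt,\qquad \Phi(x)=\log\frac{T+x}{T-x}.
\end{equation}
Integration by parts gives $\Omega(x)\ll_jH(1+|x|/K)^{-j}$.

\begin{lemma}\label{lem:additive}
For $X>0$ and $k,l\in[X/4,4X]$ we have, up to a negligible error,
\[
\int_\R w(t)\Big(\frac lk\Big)^{it}dt=\int_\R\int_0^\infty\Omega(x)\,\omega_1(Xy)\,(k+l)\,e\big(-x(k+l)y-T(k-l)y\big)\,dy\,dx.
\]
\end{lemma}

\begin{proof}
Up to a negligible error, the left side is $\Omega(x_0)=\int\widehat\Omega(\lambda)e(\lambda x_0)d\lambda$ with $x_0=T(l-k)/(l+k)$. On the support of the integrand in \eqref{eq:Omega} we have $1\le t\Phi'(x)\le8$. Hence $\widehat\Omega(\lambda)\ll_j(T(1+|\lambda|))^{-j}$ for $\lambda\notin[\frac1{10},2]$. We may therefore insert the factor $\omega_1(X\lambda/(k+l))$ and substitute $\lambda=(k+l)y$.
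\end{proof}

Let $W_1,W_2,W_3$ be smooth functions supported in a fixed compact subset of $(0,\infty)$. Define
\begin{align}
\mathcal C_h(x,y)&=\sum_{am-bn=h}\frac{\lambda_f(m)\overline{\lambda_f(n)}}{\sqrt{mn}}W_1(amy)\overline{W_2(bny)}\,e\big(-x(am+bn)y\big),\label{eq:C}\\
\mathcal S(a,b)&=\sum_{h\ne0}\int_\R\int_0^\infty\Omega(x)W_3(Xy)e(-Thy)\,\mathcal C_h(x,y)\frac{dy}y\,dx.\label{eq:S}
\end{align}
We write $\sum^*$ for a sum over coprime $a\in[A,2A)$ and $b\in[B,2B)$.

\begin{proposition}\label{prop:shifted}
Let $A,B\ge1$, $AB\le T$, and $1\le X\le T^{1+\ep}(AB)^{1/2}$. Then
\[
\Big(\frac1{AB}\sideset{}{^*}\sum|\mathcal S(a,b)|^{4/3}\Big)^{3/4}\ll T^{O(\ep)}\big((AB)^{1/2}TH^{-1/2}+HT^{-1/4}\big).
\]
The implied constant grows at most polynomially in the suprema of finitely many derivatives of the $W_i$.
\end{proposition}

\begin{proof}[Proposition \ref{prop:shifted} implies Proposition \ref{prop:off}]
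Replace $(a,b)$ by $(da,db)$ with $a,b$ coprime, and split $a,b$ into dyadic ranges with $A,B\le D$. Fix a smooth $U$ supported in $[\frac12,2]$ with $\sum_{j\in\mathbb Z}U(y/2^j)=1$ for $y>0$, and insert $U(am/X)$, where $X$ runs over powers of $2$.

By \eqref{eq:stirling}, integration by parts in $t$ lets us insert a smooth factor $U_1(bn/X)$, supported in $[\frac14,4]$ and equal to $1$ on $[\frac13,3]$. Moving the $s$-contour to the right lets us discard $X>T^{1+\ep}(AB)^{1/2}$. For the remaining $X$ we move the contour to $\re s=\ep$. There $w(t)g_{\alpha,\beta}(s,t)$ is $T^{2\ep}e^{(\im s)^2/2}$ times an admissible function, to which we apply Lemma~\ref{lem:additive} with $k=am$ and $l=bn$.

Apart from the factor $(X/a)^{-\alpha-s}(X/b)^{-\beta-s}\ll T^{O(\ep)}$, the resulting weight is
\[
(y_1+y_2)\,\omega_1(y_3)\,U\Big(\frac{y_1}{y_3}\Big)U_1\Big(\frac{y_2}{y_3}\Big)\Big(\frac{y_1}{y_3}\Big)^{-\alpha-s}\Big(\frac{y_2}{y_3}\Big)^{-\beta-s},\qquad (y_1,y_2,y_3)=(amy,bny,Xy).
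\]
This function is smooth and compactly supported in $(0,\infty)^3$. Mellin inversion writes it as a rapidly convergent integral of products $W_1(y_1)\overline{W_2(y_2)}W_3(y_3)$, at a cost polynomial in $|s|$. By H\"older's inequality and Proposition~\ref{prop:shifted}, each triple $(A,B,X)$ contributes
\[
\ll T^{O(\ep)}\big(ABTH^{-1/2}+(AB)^{1/2}HT^{-1/4}\big)\sum_{d\le D}\frac1d\Big(\sum_{a\le D/d}\frac{|x_{da}|^4}a\Big)^{1/2}.
\]
The last sum is $O(T^\ep)$ by the Cauchy--Schwarz inequality and the divisor bound.
\end{proof}

\section{Proof of Proposition \ref{prop:shifted}}

\subsection{Preliminaries}
Let $\mathbf G=\SL_2(\R)$, and set
\[
\bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\ba(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},
\]
\[
\se=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\sh=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix},\quad
\sj=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
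\]
The group and its Lie algebra act on functions by right translation. The Casimir operator is $\mathsf C=\sh^2-\sh+\se(\sj-\se)$. Inner products on $\Gamma_0(q)\backslash\mathbf G$ refer to the invariant probability measure.

We recall the spectral decomposition in the Kirillov model; see \cite[Section 2]{BH1} and \cite[Section 2]{BH2}. Let $\int_{(q)}d\pi$ denote the sum over an orthogonal decomposition of the cuspidal part of $L^2(\Gamma_0(q)\backslash\mathbf G)$ into irreducibles, together with the integral over the continuous spectrum. On $\pi$ we have $\mathsf C=-(\frac14+t_\pi^2)$. There are three cases:
\begin{itemize}
\item $t_\pi$ is real;
\item $\pi$ is a discrete series, and $t_\pi=i(k-1)/2$ with $k\ge2$ even;
\item $\pi$ is \emph{exceptional}, and $t_\pi=i\vartheta_\pi$ with $0<\vartheta_\pi\le\frac14$.
\end{itemize}
Let $\Psi$ be smooth on $\Gamma_0(q)\backslash\mathbf G$, with all derivatives rapidly decreasing at the cusps. Its component in $\pi$ has a smooth Kirillov function $W_{\Psi,\pi}\in L^2(\R^\times,dy/|y|)$. For $h\ne0$,
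\begin{gather}
\int_0^1\Psi(\bn(x)\ba(y))e(-hx)\,dx=\int_{(q)}\frac{\rho_\pi(h)}{\sqrt{|h|}}W_{\Psi,\pi}(hy)\,d\pi,\label{eq:expansion}\\
\langle\Psi,\Psi'\rangle=\langle\Psi,1\rangle\langle1,\Psi'\rangle+\int_{(q)}\int_{\R^\times}W_{\Psi,\pi}(y)\overline{W_{\Psi',\pi}(y)}\frac{dy}{|y|}\,d\pi,\label{eq:parseval}
\end{gather}
where the coefficients $\rho_\pi(h)$ do not depend on $\Psi$. On Kirillov functions, $\bn(x)$ acts as multiplication by $e(xy)$ and $\ba(y_0)$ acts by $y\mapsto y_0y$. Thus $\se=2\pi iy$ and $\sh=y\partial_y$, and the Casimir equation reads
\begin{equation}\label{eq:ode}
\big((y\partial_y-\tfrac12)^2+t_\pi^2+4\pi^2y^2\big)W_{\Psi,\pi}(y)=-2\pi iy\,W_{\sj\Psi,\pi}(y).
\end{equation}

We also use the Kirillov model of $f$. For each $W\in C_c^\infty(0,\infty)$ there is a smooth cusp form $\varphi$ on $\mathbf G$, of level $N$ and character $\chi$, with
\[
\varphi(\bn(x)\ba(y))=\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}W(ny)e(nx).
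\]
The map $W\mapsto\varphi$ is a constant multiple of an isometry, and the Lie algebra acts on $W$ by differential operators. By the Sobolev inequality for cusp forms \cite{BR}, every derivative of $\varphi$ is bounded in terms of the support of $W$ and finitely many of its derivatives. This gives the polynomial dependence in Proposition~\ref{prop:shifted}, which we no longer display.

For a function $\varphi$ on $\mathbf G$ and an integer $a\ge1$, write $\varphi|_a(g)=\varphi(\ba(a)g)$. This operation multiplies the level by $a$ and commutes with right translation.

\subsection{Large sieve inequalities}
Let $V_q\ll q^{1+\ep}$ be the hyperbolic area of $\Gamma_0(q)\backslash\mathbb H$. Suppose that $\pi$ comes from a Maa\ss\ form or Eisenstein series with Fourier terms $\rho(n)\sqrt yK_{it}(2\pi|n|y)e(nx)$, normalized for the hyperbolic measure. Then $\rho_\pi(n)$ is a constant multiple of $(V_q/\cosh\pi t)^{1/2}\rho(n)$. For a holomorphic form with Fourier terms $\rho(n)n^{(k-1)/2}e(nz)$, the factor is $(V_q\Gamma(k)(4\pi)^{-k})^{1/2}$. In this normalization, Theorems 2 and 7 of Deshouillers and Iwaniec take the following form.

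\begin{proposition}[\cite{DI}]\label{prop:DI}
For $S,h_0\ge1$ and complex numbers $c_h$,
\begin{equation}\label{eq:sieve}
\int_{(q),\,|t_\pi|\le S}\Big|\sum_{1\le h\le h_0}c_h\rho_\pi(\pm h)\Big|^2d\pi\ll(qh_0)^\ep(qS^2+h_0)\sum_h|c_h|^2.
\end{equation}
For $q_0,h_0,Y_0\ge1$,
\begin{equation}\label{eq:exceptional}
\sum_{q\le q_0}\ \sum_{\substack{\pi\subset L^2(\Gamma_0(q)\backslash\mathbf G)\\ \text{\rm exceptional}}}Y_0^{2\vartheta_\pi}\Big|\sum_{1\le h\le h_0}\rho_\pi(\pm h)\Big|^2\ll(q_0h_0)^{1+\ep}\big(q_0+h_0+\sqrt{h_0Y_0}\big).
\end{equation}
\end{proposition}

\subsection{Kirillov functions near the origin}
We read off the behavior of $W_{\Psi,\pi}$ near $0$ from \eqref{eq:ode}, in the spirit of Burger's treatment of horocycle integrals \cite{Burger}. Norms of Kirillov functions are taken in $L^2(dy/|y|)$. For a parameter $Y\ge1$, put
\begin{align*}
\mathcal N_\pi(\Psi)^2&=\Big(\sum_{i=0}^2\|W_{\sj^i\Psi,\pi}\|\Big)\sum_{i=0}^2\big(\|W_{\sj^i\Psi,\pi}\|+\|W_{\sh\sj^i\Psi,\pi}\|\big),\\
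\mathcal M_\pi(\Psi)^2&=Y\int_{|y|\le1/Y}\big(|W_{\Psi,\pi}(y)|^2+|W_{\sh\Psi,\pi}(y)|^2\big)\frac{dy}{|y|}.
\end{align*}
It is important that $\sh$ occurs in only one of the two factors of $\mathcal N_\pi^2$.

\begin{lemma}\label{lem:local}
Let $0<|y|\le\frac12$, and write $t=t_\pi$ and $\mathcal N=\mathcal N_\pi(\Psi)$.
\begin{enumerate}
\item If $\pi$ is not exceptional, then
\[
|y|^{-1/2}W_{\Psi,\pi}(y)=c_+(\Psi)|y|^{it}+c_-(\Psi)|y|^{-it}+O\Big(\frac{\mathcal N\log(1/|y|)}{(1+|t|)^2}\Big).
\]
Here $c_\pm$ are linear functionals depending only on $\pi$ and the sign of $y$. They vanish unless $t$ is real and $|t|\ge1$, in which case $c_\pm(\Psi)\ll\mathcal N/|t|$.
\item If $\pi$ is exceptional and $|y|\le1/(2Y)$, then
\[
|y|^{-1/2}W_{\Psi,\pi}(y)\ll(Y|y|)^{-\vartheta_\pi}\big(\mathcal N+\mathcal M_\pi(\Psi)\big)\log(1/|y|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the sign of $y$ and write $|y|=e^r$. Put $u(r)=|y|^{-1/2}W_{\Psi,\pi}(y)$, and define $u_1$ in the same way from $\sj\Psi$. Then \eqref{eq:ode} becomes
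\[
u''+t^2u=F,\qquad F=-4\pi^2y^2u-2\pi iyu_1.
\]
Since $\sup|W|^2\le2\|W\|\|\sh W\|$, both $W_{\Psi,\pi}$ and $W_{\sj\Psi,\pi}$ are $O(\mathcal N)$. Hence $u(0)\ll\mathcal N$, and $F\ll e^{r/2}\mathcal N$ for $r\le0$.

Suppose that $t$ is real, and let $E=|u'|^2+(t^2+4\pi^2y^2)|u|^2$. Then
\[
E'=8\pi^2y^2|u|^2+2\re\big(-2\pi iyu_1\overline{u'}\big)\ge-4\pi\big|W_{\sj\Psi,\pi}(y)\,W_{(\sh-\frac12)\Psi,\pi}(y)\big|.
\]
Kirillov functions of smooth vectors decay rapidly, so $E(r)\to0$ as $r\to\infty$. Integrating gives $E\ll\mathcal N^2$ everywhere, and the same holds for the energy of $u_1$. If $|t|<1$, we deduce that $u'\ll\mathcal N$ and $u\ll(1+|r|)\mathcal N$, as claimed. If $|t|\ge1$, we have $u,u_1\ll\mathcal N/|t|$, so $F\ll e^r\mathcal N/|t|$ for $r\le0$. The particular solution $u_0(r)=t^{-1}\int_{-\infty}^r\sin(t(r-r'))F(r')dr'$ then satisfies $u_0\ll\mathcal N/t^2$ and $u_0'\ll\mathcal N/|t|$. Thus $u-u_0=c_+e^{itr}+c_-e^{-itr}$ with $c_\pm\ll\mathcal N/|t|$.

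For a discrete series, take $u_0(r)=-(2|t|)^{-1}\int_{-\infty}^0e^{-|t||r-r'|}F(r')dr'\ll\mathcal N/|t|^2$. Then $u-u_0=ce^{|t|r}+c'e^{-|t|r}$ for $r\le0$. Since $|t|\ge\frac12$ and $e^{r/2}u\in L^2(\R)$, we have $c'=0$, and setting $r=0$ gives $c\ll\mathcal N$. As $|y|^{|t|}\ll|t|^{-2}$, this completes the proof of (1).

For exceptional $\pi$ and $r\le r_0\le0$, variation of parameters and the inequality $|\sinh(\vartheta s)|\le\vartheta|s|e^{\vartheta|s|}$ give
\[
u(r)\ll(1+r_0-r)e^{\vartheta_\pi(r_0-r)}\big(|u(r_0)|+|u'(r_0)|+\mathcal N\big).
\]
Averaging over $-\log2Y\le r_0\le-\log Y$ proves (2).
\end{proof}

\subsection{Products of two cusp forms}
Let $\varphi_1,\varphi_2$ correspond to $W_1,W_2$. Put $\jx=\sqrt{1+x^2}$, and define
\[
g_\pm=\ba(1/\jx)\bn(\pm x),\qquad \Psi_x=(g_-\varphi_1)|_a\cdot\overline{(g_+\varphi_2)|_b}.
\]
The characters cancel, so $\Psi_x$ is a function on $\Gamma_0(q)\backslash\mathbf G$ with $q=abN$. Multiplying the two Fourier series at height $\jx y$, we see from \eqref{eq:C} and \eqref{eq:expansion} that
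\begin{equation}\label{eq:Cspectral}
\mathcal C_h(x,y)=\int_{(q)}\frac{\rho_\pi(h)}{\sqrt{|h|}}W_{\Psi_x,\pi}(\jx hy)\,d\pi\qquad(h\ne0).
\end{equation}

Let $\delta=\jx\partial_x$. From $g_\pm=\bn(\pm x/\jx)\ba(1/\jx)$ we compute that $\|\mathrm{Ad}(g_\pm^{-1})\|\ll\jx$ and
\[
\mathrm{Ad}(g_\pm^{-1})\sj=\frac{\sj\mp2x\sh}{\jx},\qquad g_\pm^{-1}\delta g_\pm=\frac{\pm\se-x\sh}{\jx}.
\]
The coefficients here are bounded, as are all their $\delta$-derivatives. By the Leibniz rule, $\|\sh^e\delta^l\sj^i\Psi_x\|_\infty\ll\jx^e$ for fixed $e,l,i\ge0$, uniformly in $a$ and $b$. Hence \eqref{eq:parseval} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:norms}
\int_{(q)}\|W_{\sh^e\delta^l\sj^i\Psi_x,\pi}\|^2d\pi\ll\jx^{2e},\qquad \int_{(q)}\mathcal N_\pi(\delta^l\Psi_x)^2d\pi\ll\jx.
\end{equation}

The next lemma controls $\mathcal M_\pi$. An exceptional component of $\Psi_x$ is magnified in $\mathcal M_\pi^2$ by about $Y^{2\vartheta_\pi}$, so the lemma says that such components are small on average.

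\begin{lemma}\label{lem:key}
Let $Y=(AB)^{1/2}\le T^{1/2}$ and $|x|\le T$. Then
\[
\sideset{}{^*}\sum\Big(\int_{(abN)}\mathcal M_\pi(\Psi_x)^2d\pi\Big)^2\ll\jx^4ABT^\ep.
\]
\end{lemma}

\begin{proof}
Both $\Psi_x$ and $\sh\Psi_x$ are combinations, with coefficients $O(\jx)$, of functions $\Psi=(g_-\varphi)|_a\overline{(g_+\varphi')|_b}$, where $\varphi,\varphi'$ are fixed derivatives of $\varphi_1,\varphi_2$ of order at most one. Let $F(v)=e^{-\pi v^2}$, so that $\widehat F=F>0$. By \eqref{eq:parseval},
\[
Y\int_{(q)}\int_{|y|\le1/Y}|W_{\Psi,\pi}(y)|^2\frac{dy}{|y|}\,d\pi\ll\int_\R F(v/Y)\langle\bn(v)\Psi,\Psi\rangle\,dv=:m(a,b).
\]
It suffices to prove that $\sum^*m(a,b)^2\ll ABT^\ep$.

Regroup the four factors in the inner product:
\[
\langle\bn(v)\Psi,\Psi\rangle=\big\langle\Xi_v|_a,\Xi_v'|_b\big\rangle,\qquad \Xi_v=(\bn(v)g_-\varphi)\overline{g_-\varphi},\qquad \Xi_v'=(\bn(v)g_+\varphi')\overline{g_+\varphi'}.
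\]
The functions $\Xi_v$ and $\Xi_v'$ live on $\Gamma_0(N)\backslash\mathbf G$ and do not depend on $a$ or $b$. Since $\bn(v)g_\pm=g_\pm\bn(\jx v)$, we have
\begin{equation}\label{eq:Xi}
\|\Xi_v\|_\infty\ll1,\quad \|\mathsf C\Xi_v\|_\infty\ll(1+\jx|v|)^4,\quad \langle\Xi_v,1\rangle=\langle\bn(\jx v)\varphi,\varphi\rangle\ll(1+|v|)^{-2},
\end{equation}
and likewise for $\Xi_v'$. The last bound holds because the Kirillov function of $\varphi$ is smooth and compactly supported. Thus the mean values of $\Xi_v$ and $\Xi_v'$ contribute $O(1)$ to $m(a,b)$.

Write $a=a_0a_1$ and $b=b_0b_1$, with $a_0b_0\mid N^\infty$ and $(a_1b_1,N)=1$. There are $O(T^\ep)$ pairs $(a_0,b_0)$, so we may fix one. Put $N_0=Na_0b_0$, and let $\Theta_v,\Theta_v'$ be obtained from $\Xi_v|_{a_0},\Xi_v'|_{b_0}$ by subtracting their mean values. These are functions of level $N_0$. For $(n,N)=1$, let $\mathcal T_n\Theta$ be the average of $\Theta|_n$ over $\Gamma_0(nN_0)\backslash\Gamma_0(N_0)$. By the Chinese remainder theorem, the coset space for $a_1b_1$ is the product of those for $a_1$ and $b_1$. Therefore
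\[
\big\langle\Theta_v|_{a_1},\Theta_v'|_{b_1}\big\rangle=\big\langle\mathcal T_{a_1}\Theta_v,\mathcal T_{b_1}\Theta_v'\big\rangle,
\]
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:m}
m(a,b)^2\ll1+Y\int_\R F(v/Y)\|\mathcal T_{a_1}\Theta_v\|^2\|\mathcal T_{b_1}\Theta_v'\|^2dv.
\end{equation}

The operator $\mathcal T_n$ averages over the primitive matrices of determinant $n$. In terms of the normalized Hecke operators $T_n$,
\[
\mathcal T_n=n^{-1/2}\prod_{p\mid n}\Big(1+\frac1p\Big)^{-1}\sum_{d^2\mid n}\frac{\mu(d)}dT_{n/d^2}.
\]
The orthogonal complement of the constants decomposes under these operators and $\mathsf C$. Every system of eigenvalues that occurs satisfies
\[
\sum_{n\le z,\ (n,N)=1}|\lambda_\pi(n)|^2\ll z\big(zN_0(1+|t_\pi|)\big)^\ep.
\]
For Maa\ss\ cusp forms this is \cite[Proposition 19.6]{DFI}, and in the other cases $|\lambda_\pi(n)|$ is at most the number of divisors of $n$. By H\"older's inequality and \eqref{eq:Xi}, it follows that for $\frac12\le z\le T$,
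\[
\sum_{\substack{z\le n<2z\\(n,N)=1}}\|\mathcal T_n\Theta_v\|^2\ll T^\ep\big\langle(1+|\mathsf C|)^\ep\Theta_v,\Theta_v\big\rangle\ll\big(T(1+|v|)\big)^{O(\ep)}.
\]
The same holds for $\Theta_v'$. Summing \eqref{eq:m} over $a_1$ and $b_1$ gives $O(AB+Y^2T^\ep)$, as required.
\end{proof}

\subsection{Completion of the proof}
Insert the partitions of unity $U(\jx/M)$ and $U(|h|y/Z)$ into \eqref{eq:S}, where $M\ge1$ and $Z\gg1/X$ run over powers of $2$. Terms with $M>KT^\ep$ are negligible by the decay of $\Omega$. If $Z>MT^{\ep-1}$, then the phase $Thy$ dominates $x(am+bn)y\ll M$, and the $y$-integral is negligible. We are left with $O(\LL^2)$ pairs satisfying
\begin{equation}\label{eq:MZ}
M\le KT^\ep,\qquad 1/X\ll Z\le MT^{\ep-1}.
\end{equation}
By \eqref{eq:Cspectral} and the substitution $z=hy$, such a pair contributes $\int_{(q)}J_\pi\,d\pi$, where
\begin{align*}
J_\pi&=\int_{\R^\times}\int_\R\Omega(x)U\Big(\frac{\jx}M\Big)U\Big(\frac{|z|}Z\Big)e(-Tz)W_{\Psi_x,\pi}(\jx z)\mathcal B_\pi(z)\,dx\frac{dz}{|z|},\\
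\mathcal B_\pi(z)&=\sum_{hz>0}\frac{\rho_\pi(h)}{\sqrt{|h|}}W_3\Big(\frac{Xz}h\Big).
\end{align*}
Since $K\le T^{1/3}$, we have $\omega_0(x/T)=1$ and $\jx|z|\le\frac12$ on the support. The sum $\mathcal B_\pi$ runs over
\begin{equation}\label{eq:h0}
|h|\asymp h_0:=ZX\ll Mq^{1/2}T^{2\ep}.
\end{equation}
Put
\begin{gather*}
\mathcal N_\pi^*=\frac1M\int_{\jx\le2M}\big(\mathcal N_\pi(\Psi_x)+\mathcal N_\pi(\delta\Psi_x)\big)dx,\\
\mathcal B_\pi^*=\int_{Z/2\le|z|\le2Z}\big(|\mathcal B_\pi(z)|+|z\mathcal B_\pi'(z)|\big)\frac{dz}{|z|}.
\end{gather*}
By \eqref{eq:norms} and \eqref{eq:sieve}, for $S\ge1$,
\begin{equation}\label{eq:stars}
\int_{(q)}(\mathcal N_\pi^*)^2d\pi\ll M,\qquad \int_{(q),\,|t_\pi|\le S}(\mathcal B_\pi^*)^2d\pi\ll T^\ep(qS^2+h_0).
\end{equation}
We divide the spectrum into three parts.

\medskip
\emph{The range $1+|t_\pi|\le MT^{-\ep}$.} Use \eqref{eq:ode} to eliminate second derivatives of Kirillov functions. By induction on $j$, the $j$th $\delta$-derivative of $x\mapsto W_{\Psi_x,\pi}(\jx z)$ is then a combination of the values
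\[
W_{\sh^e\delta^l\sj^i\Psi_x,\pi}(\jx z),\qquad e\le1,\quad l,i\le j,
\]
with coefficients $O_j((1+|t_\pi|)^j)$. By \eqref{eq:norms}, these values have norm $O_j(M^2)$ in $L^2(d\pi)$. Open $\Omega$ by \eqref{eq:Omega}. The phase satisfies $t\Phi'\asymp1$ and $t\Phi^{(j)}\ll T^{1-j}$, so each integration by parts in $x$ gains a factor $O((1+|t_\pi|)/M)=O(T^{-\ep})$. In view of \eqref{eq:stars}, this range is negligible.

\medskip
\emph{The remaining non-exceptional spectrum.} Here $1+|t_\pi|>MT^{-\ep}$, and we claim that
\begin{equation}\label{eq:J}
J_\pi\ll T^{O(\ep)}HMZ^{1/2}(1+|t_\pi|)^{-3/2}\mathcal N_\pi^*\mathcal B_\pi^*.
\end{equation}
Insert Lemma~\ref{lem:local}(1). Its error term contributes
\[
\ll\LL HM^{3/2}Z^{1/2}(1+|t_\pi|)^{-2}\mathcal N_\pi^*\mathcal B_\pi^*,
\]
which is acceptable. For each sign of $z$, each of the two main terms factors as $J'J''$, where
\begin{align*}
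J'&=\int w(t)\int e^{it\Phi(x)}\jx^{\frac12\pm it_\pi}U\Big(\frac{\jx}M\Big)c_\pm(\Psi_x)\,dx\,dt,\\
J''&=\int e(-Tz)|z|^{\frac12\pm it_\pi}U\Big(\frac{|z|}Z\Big)\mathcal B_\pi(z)\frac{dz}{|z|}.
\end{align*}
The phase in $J''$ has second derivative of size $|t_\pi|/Z^2$, so van der Corput's lemma gives $J''\ll Z^{1/2}|t_\pi|^{-1/2}\mathcal B_\pi^*$.

In $J'$, the amplitude has total variation $O(M^{1/2}\mathcal N_\pi^*/|t_\pi|)$. If $M\ge8$, the phase has second derivative of size $|t_\pi|/M^2$, because $t\Phi''\ll M/T^2$. The integral of the exponential over any subinterval is then $\ll M|t_\pi|^{-1/2}\ll M^{1/2}T^\ep$. The last bound is trivial for $M<8$. Hence $J'\ll T^\ep HM\mathcal N_\pi^*/|t_\pi|$, and \eqref{eq:J} follows.

Now sum \eqref{eq:J} over dyadic ranges of $1+|t_\pi|$. By the Cauchy--Schwarz inequality and \eqref{eq:MZ}--\eqref{eq:stars}, this part of the spectrum contributes, for every pair $(a,b)$,
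\begin{equation}\label{eq:regular}
\ll T^{O(\ep)}HMZ^{1/2}\Big(q+\frac{h_0}{M^2}\Big)^{1/2}\ll T^{O(\ep)}\frac{HK^{3/2}q^{1/2}}{T^{1/2}}\ll T^{O(\ep)}(AB)^{1/2}TH^{-1/2}.
\end{equation}

\medskip
\emph{The remaining exceptional spectrum.} Now $M\ll T^\ep$, so $Z\ll T^{2\ep-1}$. Take $Y=(AB)^{1/2}$, and let $\mathcal E(a,b)$ be the sum of $J_\pi$ over the exceptional $\pi$ in question. Lemma~\ref{lem:local}(2) and the Cauchy--Schwarz inequality give
\[
\mathcal E(a,b)\ll HT^{-\frac12+O(\ep)}\int_{Z/2\le|z|\le2Z}\int_{\jx\le2M}\mathcal E_1^{1/2}\mathcal E_2^{1/2}\,dx\frac{dz}{|z|},
\]
where, with both sums over exceptional $\pi$ of level $abN$,
\[
\mathcal E_1=\sum_\pi\big(\mathcal N_\pi(\Psi_x)^2+\mathcal M_\pi(\Psi_x)^2\big),\qquad \mathcal E_2=\sum_\pi(YZ)^{-2\vartheta_\pi}|\mathcal B_\pi(z)|^2.
\]
By \eqref{eq:norms} and Lemma~\ref{lem:key}, we have $\sum^*\mathcal E_1^2\ll ABT^{O(\ep)}$.

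Each level $abN$ arises from $O(T^\ep)$ pairs $(a,b)$. We remove the smooth weight in $\mathcal B_\pi$ by partial summation and apply \eqref{eq:exceptional} with $Y_0=1/(YZ)$. Since $h_0Y_0=X/Y\le T^{1+\ep}$, this gives $\sum^*\mathcal E_2\ll T^{O(\ep)}AB(AB+T^{1/2})$. H\"older's inequality shows that
\[
\Big(\sideset{}{^*}\sum(\mathcal E_1\mathcal E_2)^{2/3}\Big)^{3/4}\le\Big(\sideset{}{^*}\sum\mathcal E_1^2\Big)^{1/4}\Big(\sideset{}{^*}\sum\mathcal E_2\Big)^{1/2},
\]
and so, by Minkowski's inequality,
\[
\Big(\frac1{AB}\sideset{}{^*}\sum|\mathcal E(a,b)|^{4/3}\Big)^{3/4}\ll T^{O(\ep)}\big((AB)^{1/2}HT^{-1/2}+HT^{-1/4}\big).
\]
The first term is dominated by \eqref{eq:regular}. This proves Proposition~\ref{prop:shifted}, and with it Theorem~\ref{thm:nu}.\qed

\section{Proof of Theorem \ref{thm:main}}

It remains to choose $P$, $Q$, and $R$ in Lemma~\ref{lem:levinson}. Put $\xi=\nu/2<\frac18$. As $\eta$ approaches $\frac23$ the mollifier becomes arbitrarily short, and it was discovered in \cite{CFKLT} that $Q$ should then approach a step function. We use a logistic function, for which all the integrals can be evaluated. The choice of $P$ is Conrey's \cite{Conrey}. Set
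\[
b=\frac{17}{25},\qquad \rho=\Big(\frac{2-b}{3b}\Big)^{1/2}=\Big(\frac{11}{17}\Big)^{1/2},\qquad \tau=0.77,\qquad R=\frac\tau{\rho\xi},
\]
\[
P(x)=\frac{\sinh\tau x}{\sinh\tau},\qquad Q(y)=\frac1{1+e^{R(2y-1)/b}}.
\]
These are permitted by approximation. Indeed, on $[0,1]$ the function $P$ is an $H^1$ limit of functions allowed in \eqref{eq:mollifier}, and $Q$ is a $C^1$ limit of polynomials with $Q(y)+Q(1-y)=1$. The expression \eqref{eq:c} is continuous under these limits.

Let $p_0=\int_0^1P^2$ and $p_1=\int_0^1(P')^2$. Expanding \eqref{eq:c} gives
\[
c(P,Q,R,\xi)=\frac{v(0)^2+v(1)^2}2+\int_0^1\Big(\frac{p_1}\xi v^2+\xi p_0(v')^2\Big)dy.
\]
Since $\sqrt{p_0p_1}\ge\int_0^1PP'=\frac12$, the integrand is at least $|vv'|$. Also $v(y)=e^{Ry}Q(y)$ tends to $0$ as $y\to\pm\infty$. The boundary terms are therefore at most the integral over $\R\setminus[0,1]$. The substitution $z=e^{R(2y-1)/b}$ leads to beta integrals, and yields
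\[
\int_\R v^2=\frac{e^R}RA_0,\qquad \int_\R(v')^2=e^RR\rho^2A_0,\qquad A_0=\frac{\pi b(1-b)}{2\sin\pi b}.
\]
Because $p_1+\tau^2p_0=\tau\coth\tau$, we conclude that $c(P,Q,R,\xi)\le e^RA_0\rho\coth\tau$.

Numerically, $A_0=0.404825\ldots$, $\rho=0.804399\ldots$, and $\tanh\tau=0.646929\ldots$, so that $\log(\tanh\tau/A_0\rho)>0.68643$. Moreover $R>7.65$, so $-2\log Q(0)\le2e^{-R/b}<0.00003$. Lemma~\ref{lem:levinson} now gives
\[
\liminf_{T\to\infty}\frac{N_f^0(T,T^\eta)}{N_f(T,T^\eta)}\ge\frac{0.6864}R=\frac{0.6864\,\rho}{\tau}\,\xi>0.717\,\xi.
\]
Letting $\xi$ increase to $(3\eta-2)/8$, we obtain the lower bound $0.089625(3\eta-2)$. The statement about $\kappa_f$ follows by taking $\eta=1$ and summing over dyadic intervals.\qed

\begin{thebibliography}{99}

\bibitem{AF} L.~Alp\"oge and R.~Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.

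\bibitem{AT} N.~Andersen and J.~Thorner, \emph{Zeros of $\GL_2$ $L$-functions on the critical line}, Forum Math. 33 (2021); arXiv:2004.03581.

\bibitem{Bernard} D.~Bernard, \emph{Modular case of Levinson's theorem}, Acta Arith. 167 (2015).

\bibitem{BR} J.~Bernstein and A.~Reznikov, \emph{Sobolev norms of automorphic functionals}, Int. Math. Res. Not. (2002).

\bibitem{BBLR} S.~Bettin, H.~M. Bui, X.~Li, and M.~Radziwi\l\l, \emph{A quadratic divisor problem and moments of the Riemann zeta-function}, J. Eur. Math. Soc. 22 (2020).

\bibitem{BH1} V.~Blomer and G.~Harcos, \emph{The spectral decomposition of shifted convolution sums}, Duke Math. J. 144 (2008).

\bibitem{BH2} V.~Blomer and G.~Harcos, \emph{Twisted $L$-functions over number fields and Hilbert's eleventh problem}, Geom. Funct. Anal. 20 (2010).

\bibitem{Burger} M.~Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. 61 (1990).

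\bibitem{Conrey} J.~B. Conrey, \emph{More than two fifths of the zeros of the Riemann zeta function are on the critical line}, J. Reine Angew. Math. 399 (1989).

\bibitem{CFKLT} J.~B. Conrey, D.~W. Farmer, C.-H. Kwan, Y.~Lin, and C.~L. Turnage-Butterbaugh, \emph{Short mollifiers of the Riemann zeta-function}, arXiv:2508.11108.

\bibitem{DI} J.-M. Deshouillers and H.~Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982).

\bibitem{DFI} W.~Duke, J.~B. Friedlander, and H.~Iwaniec, \emph{The subconvexity problem for Artin $L$-functions}, Invent. Math. 149 (2002).

\bibitem{GJ} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{Good} A.~Good, \emph{The square mean of Dirichlet series associated with cusp forms}, Mathematika 29 (1982).

\bibitem{Hafner1} J.~L. Hafner, \emph{Zeros on the critical line for Dirichlet series attached to certain cusp forms}, Math. Ann. 264 (1983).

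\bibitem{Hafner2} J.~L. Hafner, \emph{Zeros on the critical line for Maass wave form $L$-functions}, J. Reine Angew. Math. 377 (1987).

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{Jutila} M.~Jutila, \emph{Mean values of Dirichlet series via Laplace transforms}, in Analytic number theory (Kyoto, 1996), Cambridge Univ. Press, 1997.

\bibitem{Karatsuba} A.~A. Karatsuba, \emph{On the zeros of the function $\zeta(s)$ on short intervals of the critical line}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984).

\bibitem{KS} H.~Kim and P.~Sarnak, Appendix 2 to H.~Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. 16 (2003).

\bibitem{Levinson} N.~Levinson, \emph{More than one third of zeros of Riemann's zeta-function are on $\sigma=1/2$}, Adv. Math. 13 (1974).

\bibitem{MV} P.~Michel and A.~Venkatesh, \emph{The subconvexity problem for $\GL_2$}, Publ. Math. IH\'ES 111 (2010).

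\bibitem{Polymath} D.~H.~J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. 1 (2014).

\bibitem{Reznikov} A.~Reznikov, \emph{Rankin--Selberg without unfolding and bounds for spherical Fourier coefficients of Maass forms}, J. Amer. Math. Soc. 21 (2008).

\bibitem{Selberg} A.~Selberg, \emph{On the zeros of Riemann's zeta-function}, Skr. Norske Vid. Akad. Oslo I (1942), no.~10.

\bibitem{Steuding} J.~Steuding, \emph{On simple zeros of the Riemann zeta-function in short intervals on the critical line}, Acta Math. Hungar. 96 (2002).

\bibitem{Watt} N.~Watt, \emph{Kloosterman sums and a mean value for Dirichlet polynomials}, J. Number Theory 53 (1995).

\bibitem{Young} M.~P. Young, \emph{A short proof of Levinson's theorem}, Arch. Math. 95 (2010).

\end{thebibliography}

\end{document}
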